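# The maximum tree rank of a dissimilarity matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright and Chan asked for the maximum tree rank τ(n) of an n×n dissimilarity matrix, and placed it between about 2n/3 and n−3. We prove that n − C log n ≤ τ(n) ≤ n − c(log n / log log n)^{1/2}. For 0/1 matrices we show that the maximum is n − Θ(log n). We also show that the phylogenetic rank of a finite metric equals the tree rank of its negative, so the same bounds govern isometric embeddings into products of trees.

## 1. Introduction

A *dissimilarity matrix* M on a finite set V assigns a real number $M_{xy}=M_{yx}$ to each pair of distinct elements. A dissimilarity matrix T is a *tree matrix* if, for all distinct i, j, k, l, the minimum of

$$T_{ij}+T_{kl},\qquad T_{ik}+T_{jl},\qquad T_{il}+T_{jk}$$

is attained at least twice. The *tree rank* tr(M) is the least number of tree matrices whose entrywise minimum is M. Let τ(n) be the maximum of tr(M) for |V| = n. Equivalently, τ(n) is the index of the first tropical secant set of the tropical Grassmannian $G_{2,n}$ that fills the ambient space.

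Cartwright and Chan [3] determined the maximum finite rank for their other two notions, symmetric Barvinok rank and star tree rank. Determining τ(n) is the first of their open questions.

### Previous results

**Upper bounds.** Cartwright and Chan proved τ(n) ≤ n−3 for n ≥ 6. Petrov, Stolyarov and Zatitskiy [7] proved that, for every fixed c and all large n, every n-point metric embeds isometrically in $\ell_\infty^{n-c}$. A line is a tree, so this gives n − τ(n) → ∞ (compare [1, Remark 2.8]). They state no rate. Their proof applies Ramsey's theorem for 4-element subsets and yields only an iterated logarithm.

**Lower bounds.** Cartwright and Chan proved τ(9k) ≥ 6k. Ball's argument for $\ell_\infty$ [2] adapts to give more. In a graph of girth at least five, every complete multipartite subgraph with an edge is a star. Lemma 4 below and Spencer's Ramsey graphs [9] therefore give τ(n) ≥ n − O(n^{2/3} log n).

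Rödl and Ruciński [8] found graphs whose edges cannot be covered by n − C log n complete *bipartite* subgraphs. That statement does not bound tree rank, for which complete *multipartite* subgraphs must be allowed.

**Phylogenetic rank.** The *phylogenetic rank* of a finite metric, introduced by Pachter and Sturmfels [6, §3.5], is the least number of metric trees into whose product, with the supremum metric, it embeds isometrically. Ashworth et al. [1] recently studied it for graphs and showed that it can exceed ⌈n/2⌉.

### New results

**Theorem 1.** There are constants c, C > 0 such that, for all large n,

$$n-C\log n\;\le\;\tau(n)\;\le\;n-c\sqrt{\frac{\log n}{\log\log n}}.$$

Thus $n-\tau(n)=(\log n)^{\Theta(1)}$. Both inequalities improve the bounds above. The lower bound comes from the following strengthening of the Rödl–Ruciński theorem, which is sharp up to the constant.

**Theorem 2.** There is a constant C such that, with probability tending to 1, the edges of the random graph G(n, 1/200) cannot be covered by n − C log n complete multipartite subgraphs. The maximum tree rank of an n×n 0/1 dissimilarity matrix is n − Θ(log n).

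**Theorem 3.** The phylogenetic rank of a finite metric D on at least two points equals tr(−D). Hence the maximum phylogenetic rank of an n-point metric is exactly τ(n). The maximum phylogenetic rank of an n-vertex graph of diameter two is n − Θ(log n).

We do not determine the exact order of n − τ(n) for real matrices. The exponent of log n is left between 1/2 and 1.

All logarithms are natural. Subgraphs need not be induced or spanning.

## 2. The lower bound

For a graph G, let M(G) be the matrix with entry 0 on edges and 1 on non-edges.

**Lemma 4** ([3, §5]). The edges of G can be covered by tr(M(G)) complete multipartite subgraphs.

*Proof.* Let T ≥ M(G) be a tree matrix. Its zero entries form a subgraph of G. If $T_{ik}=T_{jl}=0$ while $T_{ij},T_{jk}>0$, the four-point condition fails. So "equal or non-adjacent" is an equivalence relation on the non-isolated vertices of this subgraph, which is therefore complete multipartite. In a decomposition of M(G), these subgraphs cover the edges of G. ∎

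### 2.1 Properties of the random graph

Put

$$p=1/200,\qquad t=\lceil 20p^{-2}\log n\rceil,\qquad m=20p^{-2}t.$$

Write N(x) for the neighbourhood of x.

**Lemma 5.** With probability tending to 1, G = G(n,p) has the following properties.

**(G1)** G contains no $K_{t,t}$.

**(G2)** For any m-sets S and S′, at least $pm^2/2$ ordered pairs in S×S′ are adjacent.

**(G3)** For any m-set S and any t disjoint pairs $\{x_i,y_i\}$,

$$\sum_i|N(x_i)\cap N(y_i)\cap S|\le 2p^2tm.$$

**(G4)** For any vertex set U and any r ≤ n complete multipartite subgraphs $K_1,\dots,K_r$ of G[U], the number of edges in their union is at most

$$6|U|\log n+4p^2r|U|+4\sum_i|V(K_i)|.$$

*Proof.* (G1) fails with probability at most $n^{2t}p^{t^2}=o(1)$.

The count in (G2) is a sum of independent variables with values in [0,2], and its mean is at least pm(m−1). By Chernoff's inequality, (G2) fails with probability at most $n^{2m}e^{-pm^2/30}=o(1)$.

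In (G3), the vertices of S that belong to the pairs contribute at most $2t^2=p^2tm/10$. The remaining contribution is dominated by a binomial variable with parameters tm and $p^2$. It exceeds $1.9p^2tm$ with probability at most $e^{-p^2tm/4}\le n^{-5m}$. There are at most $n^{2m}$ choices of S and the pairs.

For (G4), first consider complete bipartite graphs with sides $X_i,Y_i\subseteq U$, where |U| = u. Call such a family *bad* if its union has more than

$$3u\log n+2p^2ru+2\sum_i(|X_i|+|Y_i|)$$

edges. The sum of $p^{2(|X|+|Y|)}$ over all pairs of disjoint sets X, Y ⊆ U is $(1+2p^2)^u$. Since p < 1/e, the expected number of bad families contained in G is at most

$$\sum_{u\ge1}n^u\sum_{r=1}^n e^{-3u\log n-2p^2ru}(1+2p^2)^{ru}\le\sum_{u\ge1}n^{1-2u}=o(1).$$

Now suppose that G contains no bad family. Given multipartite graphs $K_i$, assign each part of each $K_i$ at random to one of two sides. The resulting complete bipartite graphs cover, in expectation, at least half of the edges of the union. This gives (G4). ∎

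Fix such a graph G, with vertex set V. For a function f on V, write $f(S)=\sum_{v\in S}f(v)$ and |f| = f(V). Let

$$\mathcal P=\{f\in[0,1]^V:\ |f|\ge m\}.$$

For $f\in\mathcal P$, the probability measure f/|f| has all atoms at most 1/m. It is therefore a convex combination of uniform measures on m-sets. By (G2),

$$\sum_{\{v,w\}\in E(G)}f(v)f(w)\ge \tfrac p4|f|^2. \tag{1}$$

By (G3), there cannot be t disjoint pairs {x,y} with $f(N(x)\cap N(y))>2p^2|f|$. Take a maximal disjoint family of such pairs and let $Z_f$ be its union. Then $|Z_f|\le2t$, and

$$f(N(x)\cap N(y))\le2p^2|f|\quad\text{for all distinct }x,y\notin Z_f. \tag{2}$$

### 2.2 Proof of Theorem 2

Suppose that a family $\mathcal K$ of at most n − m − 2t complete multipartite subgraphs covers the edges of G. We will find a weighting $f\in\mathcal P$ for which $\mathcal K$ covers too little weight to satisfy (1).

For $K\in\mathcal K$, let $L_K$ be a largest part, and call the other vertices of K its *centres*. Every edge of K contains a centre, and every centre is adjacent to all of $L_K$.

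Each K has at most 3t centres. If $|L_K|\ge t$, this follows from (G1). Otherwise all parts have size less than t. If K then had at least 3t vertices, its parts could be grouped into two sides of size at least t, again contradicting (G1).

**Choosing the weights.** Let θ: ℝ → [0,1] be continuous, with θ(x) = 1 for $x\le2p^2$ and θ(x) = 0 for $x\ge3p^2$. For $f\in\mathcal P$, define

$$\Psi(f)(v)=\min\{\theta(f(L_K)/|f|):\ v\text{ is a centre of }K\in\mathcal K\},$$

where the empty minimum is 1.

By (2), a graph K with $f(L_K)>2p^2|f|$ has at most one centre outside $Z_f$. Hence Ψ(f)(v) < 1 for at most $|\mathcal K|+2t\le n-m$ vertices v. So Ψ is a continuous map from the compact convex set $\mathcal P$ to itself. By Brouwer's theorem it has a fixed point f. Write $Z=Z_f$, and give each edge vw the weight f(v)f(w).

Call K *active* if f is positive on one of its centres. All edges of an inactive graph have weight zero. An active graph has $f(L_K)<3p^2|f|$, so

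$$f(V(K))\le3p^2|f|+3t\le4p^2|f|. \tag{3}$$

For each v ∉ Z with f(v) < 1, *designate* one graph K(v) that has v as a centre and satisfies $f(L_{K(v)})>2p^2|f|$. Its only centre outside Z is v, so the designated graphs are distinct. At most |f| vertices have f(v) = 1. The number of undesignated graphs is therefore at most

$$|\mathcal K|-(n-|Z|-|f|)\le|f|.$$

**Counting the weight.** Every edge of positive weight belongs to one of three classes.

1. *Edges meeting Z.* These have total weight at most $2t|f|\le p^2|f|^2$.

2. *Edges of designated graphs that avoid Z.* Such an edge of K(v) contains v. By (3), their total weight is at most $\sum_v f(v)\cdot4p^2|f|=4p^2|f|^2$.

3. *Edges of active undesignated graphs.* Apply (G4) to the restrictions of these graphs to $U_s=\{v:f(v)>s\}$, and integrate over s ∈ [0,1]. Since f(v)f(w) ≤ min(f(v), f(w)), the total weight is at most
$$6|f|\log n+4p^2|f|^2+4|f|\cdot4p^2|f|\le21p^2|f|^2.$$

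The total is at most $26p^2|f|^2<\frac p4|f|^2$, contradicting (1). Since m + 2t = O(log n), this proves the first assertion.

By Lemma 4, tr(M(G)) ≥ n − O(log n). This is also the lower bound of Theorem 1.

Conversely, Cartwright and Chan [3, §4] proved that a 0/1 matrix has star tree rank, and hence tree rank, at most n − k + 1 whenever n is at least the Ramsey number R(k,k). As $R(k,k)\le4^k$, the maximum for 0/1 matrices is n − Θ(log n). ∎

## 3. The upper bound

Fix a dissimilarity matrix M on an n-set V and an integer k ≥ 2. We show that tr(M) ≤ n − k once log n exceeds a constant multiple of k² log k.

We describe two configurations that each save k trees (Lemmas 7 and 8), and then show that one of them must occur.

### 3.1 Double stars

Call a set of pairs *feasible* if some tree matrix T ≥ M agrees with M on it. Then tr(M) is the least number of feasible sets that cover all pairs. The next lemma is an analogue for trees of a criterion for lines in [7, Lemma 3].

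**Lemma 6.** Let a ≠ b, and let X, Y ⊆ V∖{a,b} be sets, possibly overlapping, such that

$$M_{ab}+M_{xy}\le M_{ax}+M_{by}\qquad(x\in X,\ y\in Y,\ x\ne y).$$

Then the *double star*

$$S(a,X;\,b,Y)=\{ab\}\cup\{ax:x\in X\}\cup\{by:y\in Y\}$$

is feasible.

*Proof.* Let Λ be large. For v ∉ {a,b}, put $\alpha_v=M_{av}$ if v ∈ X, and $\alpha_v=\Lambda$ otherwise. Put $\beta_v=M_{bv}$ if v ∈ Y, and $\beta_v=\Lambda$ otherwise. Define

$$T_{ab}=M_{ab},\quad T_{av}=\alpha_v,\quad T_{bv}=\beta_v,\quad T_{uv}=\min(\alpha_u+\beta_v,\ \alpha_v+\beta_u)-M_{ab}.$$

Then T ≥ M, with equality on the double star.

Choose distinct nonzero real numbers $c_v$ and a formal variable z. Consider the 2×n matrix whose columns indexed by a, b and v are

$$(1,0),\qquad(0,z^{M_{ab}}),\qquad(z^{\beta_v-M_{ab}},\ c_vz^{\alpha_v}).$$

The entries of T are the lowest exponents of z in its 2×2 minors. The three-term Plücker relations show that T is a tree matrix. ∎

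Taking Y = ∅ shows that the set of all pairs containing a given vertex is feasible. Using one such star for each vertex outside a set U gives the following principle.

**(∗)** If the pairs inside some U ⊆ V can be covered by |U| − k feasible sets, then tr(M) ≤ n − k.

For a ≠ b, define a loopless digraph $H_{ab}$ on V∖{a,b} by

$$x\to y\iff M_{ab}+M_{xy}>M_{ax}+M_{by}.$$

**Lemma 7.** Let $a_1,b_1,\dots,a_k,b_k$ be distinct. Suppose that, for each i, the digraph $H_{a_ib_i}$ has no arc inside $U_i=\{a_j,b_j:j>i\}$. Then tr(M) ≤ n − k.

*Proof.* The k double stars $S(a_i,U_i;b_i,U_i)$ are feasible and cover all pairs among these 2k vertices. Apply (∗). ∎

### 3.2 Depth

Let H be a loopless digraph. Call every nonempty vertex set *0-deep*. Call W *(j+1)-deep* if it contains a vertex v with the following property: however the out-neighbours of v in W are partitioned into 4k possibly empty classes, some class is j-deep.

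By induction on j, supersets of j-deep sets are j-deep. The trivial partition then shows that (j+1)-deep sets are j-deep. It also gives:

**(D1)** A j-deep set contains j+1 vertices, any two of which are joined by an arc in at least one direction.

For nonempty W, let $d_H(W)$ be the largest j for which W is j-deep. Passing to a subset cannot increase $d_H$. Moreover:

**(D2)** If some v ∈ W has Δ > 0 out-neighbours in W, then some W′ ⊆ W has |W′| ≥ Δ/(4k) and $d_H(W')<d_H(W)$.

Indeed, W is not $(d_H(W)+1)$-deep. So the out-neighbours of v have a partition into 4k classes, none of which is $d_H(W)$-deep. Take a largest class.

### 3.3 The second configuration

Call a pair *heavy against (P,Q)* if its ends can be named x, y so that

$$M_{xy}+M_{uv}\ge M_{xu}+M_{yv}\qquad\text{for all }u\in P,\ v\in Q.$$

This notion is symmetric in P and Q.

**Lemma 8.** Let $A,Y_1,Y_2\subseteq V$ be disjoint, with $|Y_1|=|Y_2|=2k$. Suppose that:

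- every pair in $Y_1$ is heavy against $(A,Y_2)$;
- every pair in $Y_2$ is heavy against $(A,Y_1)$;
- A is 3k-deep in a digraph on A all of whose arcs are heavy against $(Y_1,Y_2)$.

Then tr(M) ≤ n − k.

*Proof.* We choose 4k vertices and cover their pairs by 3k double stars.

**Choosing the vertices.** Put $Y=Y_1\cup Y_2$ and $A_0=A$. For i = 1, …, 3k, suppose that $A_{i-1}$ is (3k−i+1)-deep, and let $h_i$ be a vertex witnessing this. Label each out-neighbour x of $h_i$ in $A_{i-1}$ by an element $b\in Y\setminus\{b_1,\dots,b_{i-1}\}$ that maximizes $M_{xb}-M_{h_ib}$.

There are at most 4k labels, so some label class $A_i$ is (3k−i)-deep. Let $b_i$ be its label. By the choice of labels,

$$M_{h_ib_i}+M_{yh_j}\le M_{h_iy}+M_{b_ih_j}\qquad(j>i,\ y\in Y\setminus\{b_1,\dots,b_i\}). \tag{4}$$

One of $Y_1,Y_2$ contains at least k of $b_1,\dots,b_{2k}$. Let I be a set of k such indices. The other of $Y_1,Y_2$ contains a k-set F disjoint from $\{b_1,\dots,b_{2k}\}$. Put

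$$B=\{b_i:i\in I\},\quad E=\{h_i:i\in I\},\quad D=\{h_{2k+1},\dots,h_{3k}\},\quad A'=E\cup D.$$

**Inequalities.** By the hypotheses, we can orient every pair inside A′, inside B and inside F so that

$$M_{xx'}+M_{fb}\ge M_{xf}+M_{x'b}\qquad(x\to x'\text{ in }A',\ f\in F,\ b\in B), \tag{5}$$

$$M_{bb'}+M_{xf}\ge M_{bx}+M_{b'f}\qquad(b\to b'\text{ in }B,\ x\in A',\ f\in F), \tag{6}$$

$$M_{ff'}+M_{bx}\ge M_{fb}+M_{f'x}\qquad(f\to f'\text{ in }F,\ b\in B,\ x\in A'). \tag{7}$$

Add (6) to (5) with b′ in place of b. This gives

$$M_{xx'}+M_{bb'}\ge M_{xb}+M_{x'b'}\qquad(x\to x',\ b\to b'). \tag{8}$$

Add (5) to (7) with x′ in place of x. This gives

$$M_{xx'}+M_{ff'}\ge M_{xf}+M_{x'f'}\qquad(x\to x',\ f\to f'). \tag{9}$$

**The cover.** Let O(v) be the set of out-neighbours of v, in this orientation, within its own set A′, B or F. Match D with B, and E with F, arbitrarily. We use three families of k double stars, all feasible by Lemma 6.

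1. For i ∈ I, take
$$S\big(h_i,\ F\cup\{b_j:j\in I,\,j>i\};\ \ b_i,\ D\cup\{h_j:j\in I,\,j>i\}\big).$$
The required inequalities are (4). These double stars cover E×F, B×D and E×B.

2. For matched d ∈ D and b ∈ B, take $S(d,\,O(d)\cup F;\ b,\,O(b))$. The required inequalities are (8) and (6). These double stars cover D×F, the pairs in B, and the pairs in A′ with tail in D.

3. For matched e ∈ E and f ∈ F, take $S(e,\,O(e);\ f,\,O(f)\cup B)$. The required inequalities are (9) and (5). These double stars cover B×F, the pairs in F, and the pairs in A′ with tail in E.

All pairs in B ∪ D ∪ E ∪ F are covered. Apply (∗). ∎

### 3.4 Certifying heaviness with a single pair

The next lemma links the two configurations. In a suitable tripartite graph, the arcs of $H_{ab}$, which obstruct Lemma 7, supply the heavy pairs needed in Lemma 8.

Colouring tuples by signs of linear forms is an idea from [7]. Here we apply Ramsey's theorem only to sets of constant size.

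**Lemma 9.** There are absolute constants R and γ > 0 with the following property. Let W ⊆ V have size N ≥ R, and let Γ be a graph on W with at most $R^{-2}\binom N2$ edges. Then there are disjoint sets $W_1,W_2,W_3\subseteq W$, a tripartite graph G on these sets, and pairs $a_i\ne b_i$ in $W\setminus W_i$ for i = 1, 2, 3, such that:

(a) G has at least γN³ triangles.

(b) Γ contains neither $a_ib_i$ nor any edge between $\{a_i,b_i\}$ and $W_i$.

(c) If sets $P_i\subseteq W_i$ span a complete tripartite subgraph of G, then every arc of $H_{a_ib_i}$ inside $P_i$ is heavy against the other two sets.

*Proof.* Order W linearly. Colour each 5-set $u_1<\dots<u_5$ by the signs (+, 0 or −) of all the forms $\sum_{i<j}\varepsilon_{ij}M_{u_iu_j}$ with $\varepsilon_{ij}\in\{0,\pm1\}$. By Ramsey's theorem, there is an absolute constant R such that every R-set contains a monochromatic 10-set.

Deleting the largest element of such a 10-set leaves a *homogeneous* 9-set: the sign of each such form in four or five distinct vertices depends only on their relative order.

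A random R-subset of W spans fewer than 1/2 edges of Γ on average, so at least half of the R-subsets are Γ-independent. By double counting, the number of Γ-independent homogeneous 9-sets is at least

$$\tfrac12\binom N9\Big/\binom R9\ge\tfrac12(N/R)^9.$$

Write such a set as

$$v_1^-<v_1<v_1^+<v_2^-<v_2<v_2^+<v_3^-<v_3<v_3^+.$$

Consider the forms

$$\varphi(x,x^*;q,q^*)=(M_{qx^*}-M_{q^*x^*})-(M_{qx}-M_{q^*x}),$$

$$\psi(x^*;q,q^*;r,r^*)=(M_{qr}-M_{q^*r^*})-(M_{qx^*}-M_{q^*x^*})-(M_{rx^*}-M_{r^*x^*}).$$

Fix i, and let j < l be the other two indices. We claim that there are signs $\sigma_i,\sigma_j,\sigma_l\in\{+,-\}$ such that the *reference vertices* $x^*=v_i^{\sigma_i}$, $q^*=v_j^{\sigma_j}$ and $r^*=v_l^{\sigma_l}$ satisfy

$$\varphi(v_i,x^*;v_j,q^*)\ge0,\qquad\varphi(v_i,x^*;v_l,r^*)\ge0,\qquad\psi(x^*;v_j,q^*;v_l,r^*)\ge0. \tag{10}$$

The form φ is antisymmetric in each of its two pairs of arguments. By homogeneity, reversing either $\sigma_i$ or $\sigma_j$ negates the sign of the first expression in (10). Likewise, reversing either $\sigma_i$ or $\sigma_l$ negates the sign of the second. So we can satisfy the first two inequalities, and reversing all three signs preserves them.

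The form ψ is negated by simultaneously swapping q with $q^*$ and r with $r^*$. By homogeneity, its sign in (10) does not depend on $\sigma_i$. So reversing all three signs negates the sign of the third expression. One of the two choices therefore satisfies (10), proving the claim.

For each 9-set, record the six vertices $v_i^\pm$ and, for each i, a valid triple of signs. There are at most $8^3N^6$ records. Hence at least γN³ of the 9-sets share one record, where $\gamma=2^{-10}R^{-9}$.

Let $W_i$ consist of the vertices $v_i$ occurring in these 9-sets, and let G consist of the pairs $v_iv_j$ occurring in them. The sets $W_i$ lie in disjoint intervals. Let $(a_i,b_i)$ be the reference pair $(q^*,r^*)$ for the index i. Then (a) and (b) hold.

For (c), take $x,y\in P_i$, $q\in P_j$ and $r\in P_l$. Each inequality in (10) involves only two of $v_1,v_2,v_3$. Since xq, yr and qr are edges of G,

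$$\begin{aligned}0&\le\varphi(x,x^*;q,a_i)+\varphi(y,x^*;r,b_i)+\psi(x^*;q,a_i;r,b_i)\\&=(M_{a_ix}+M_{b_iy}-M_{a_ib_i})-(M_{qx}+M_{ry}-M_{qr}).\end{aligned}$$

If x → y in $H_{a_ib_i}$, then $M_{xy}$ exceeds the first bracket. It therefore exceeds the second, as required. ∎

**Lemma 10.** There is an absolute positive integer κ with the following property. Suppose that tr(M) > n − k, and let W and Γ be as in Lemma 9. Then there are distinct a, b ∈ W and a set W′ ⊆ W∖{a,b} such that

$$|W'|\ge2^{-\kappa k}|W|,\qquad d_{H_{ab}}(W')<\kappa k,$$

and Γ contains neither ab nor any edge between {a,b} and W′.

*Proof.* We adapt Nikiforov's method [5] for finding complete multipartite subgraphs. Put

$$N=|W|,\qquad\delta=\gamma/4,\qquad m_2=4k/\delta,\qquad m_1=2m_2/\delta.$$

The numbers $m_1,m_2$ are integers and are constant multiples of k. Choose κ so that $\kappa k\ge m_1$ and $2^{-\kappa k}\le\delta2^{-m_1-1}$ for all k.

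We use the following averaging fact for $\ell\in\{m_1,m_2\}$. Among any ℓ subsets of W, each of size at least δN, some δℓ/2 have an intersection of size at least $\delta2^{-\ell-1}N$. Indeed, at least δN/2 points lie in at least δℓ/2 of the subsets, and there are at most $2^\ell$ membership patterns.

Apply Lemma 9, and suppose that the present lemma fails. By (b), every subset of $W_i$ of size at least $2^{-\kappa k}N$ is then κk-deep in $H_i=H_{a_ib_i}$. Call a set an *$H_i$-clique* if any two of its vertices are joined by an arc of $H_i$.

Call an edge of G between $W_1$ and $W_2$ *rich* if it lies in at least δN triangles. By (a), there are at least 3δN² rich edges. So at least 2δN vertices of $W_1$ each lie in at least δN rich edges. By (D1), these vertices contain an $H_1$-clique of size $m_1$.

By averaging, some $m_2$ vertices of this clique have at least $2^{-\kappa k}N$ common neighbours along rich edges. These neighbours contain an $H_2$-clique of size $m_2$.

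The two cliques of size $m_2$ are completely joined by rich edges. Choose a perfect matching between them. By averaging again, there are 2k matching edges and a set $A\subseteq W_3$ of size at least $2^{-\kappa k}N$ such that every vertex of A forms a triangle with each of these edges.

Let $Y_1\subseteq W_1$ and $Y_2\subseteq W_2$ be the ends of these edges. Then $Y_1,Y_2,A$ span a complete tripartite subgraph of G, and A is 3k-deep in $H_3$. By (c), Lemma 8 applies and gives tr(M) ≤ n − k. This is a contradiction. ∎

### 3.5 Proof of the upper bound in Theorem 1

Assume that

$$n\ge R\,(32k^2R^2)^{\kappa k^2}, \tag{11}$$

and suppose for a contradiction that tr(M) > n − k.

We maintain distinct vertices $a_1,b_1,\dots,a_j,b_j$ and a nonempty set W disjoint from them. Write $H_i=H_{a_ib_i}$. The invariant is:

> For each i ≤ j, every arc of $H_i$ inside $W\cup\{a_l,b_l:i<l\le j\}$ has both ends in W.

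Start with j = 0 and W = V. We track the non-negative integer

$$\Phi=\sum_{i\le j}d_{H_i}(W).$$

While j < k and N = |W| ≥ R, let Γ be the graph on W that joins two vertices when some $H_i$ has an arc between them. Perform one of two steps.

**Shrinking step.** Suppose that Γ has more than $R^{-2}\binom N2$ edges. Then, in some $H_i$, some vertex of W has at least N/(4kR²) out-neighbours in W. By (D2), we can replace W by a subset of size at least N/(16k²R²) and decrease Φ by at least 1. The invariant is preserved.

**Adding step.** Otherwise, apply Lemma 10. Set $(a_{j+1},b_{j+1})=(a,b)$, replace W by W′, and increase j by one. The condition on Γ in Lemma 10 preserves the invariant. The size of W falls by a factor of at most $2^{\kappa k}$, and Φ increases by less than κk.

There are at most k adding steps. Since Φ starts at 0, there are at most κk² shrinking steps. By (11), throughout the process,

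$$|W|\ge n\,2^{-\kappa k^2}(16k^2R^2)^{-\kappa k^2}\ge R.$$

So the process ends with j = k. The invariant and Lemma 7 then give tr(M) ≤ n − k, a contradiction.

For a sufficiently small absolute constant c′ > 0 and all large n, condition (11) holds with $k=\lceil c'\sqrt{\log n/\log\log n}\,\rceil$. This completes the proof of Theorem 1. ∎

## 4. Phylogenetic rank

*Proof of Theorem 3.* Let D be a metric on V. For points in a metric tree, the negatives of their pairwise distances form a tree matrix. So tr(−D) is at most the phylogenetic rank of D.

For the converse, let T ≥ −D be a tree matrix. It suffices to find points $y_v$ in a metric tree with

$$-T_{vw}\le d(y_v,y_w)\le D_{vw}\qquad(v\ne w). \tag{12}$$

Doing this for each term of a decomposition of −D gives an isometric embedding into a product of tr(−D) trees.

For large ρ, the numbers $2\rho-T_{vw}$ form a metric in which the maximum of the three four-point sums is always attained at least twice. By the tree metric theorem [4], they are the distances between points $z_v$ of a finite metric tree. Let $B_v$ be the closed ball of radius ρ about $z_v$. These balls are closed subtrees, and

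$$d(B_v,B_w)=\max(0,-T_{vw})\le D_{vw}.$$

Any choice of points $y_v\in B_v$ therefore satisfies the left inequality in (12).

We choose the points one at a time, keeping the inequalities $d(B_u,B_w)\le D_{uw}$. Fix v. For each w ∈ V, including w = v, take the closed $D_{vw}$-neighbourhood of $B_w$. These subtrees intersect pairwise, because

$$d(B_u,B_w)\le D_{uw}\le D_{vu}+D_{vw}.$$

By the Helly property of subtrees, they have a common point $y_v$, which lies in $B_v$. Replacing $B_v$ by $\{y_v\}$ preserves the inequalities. After doing this for every v, we obtain (12).

Adding a constant to every entry does not change tree rank, and for every M the matrix $(\Lambda-M_{vw})$ is a metric when Λ is large. Hence the maximum phylogenetic rank of an n-point metric is τ(n).

Finally, if the complement of a graph G has diameter two, its distance matrix is 2 − M(G), so its phylogenetic rank is tr(M(G)). The complement of G(n, 1/200) has diameter two with probability tending to 1. The last assertion now follows from Lemma 4 and Theorem 2. ∎
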